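\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\mult}{\mathop{\rm mult}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Sing}{\mathop{\rm Sing}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mm}{{\mathfrak m}}
\begin{document}

\begin{center}
\large\bf A short proof of effective birational rigidity\\
for Fano double hypersurfaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.3cm}

\begin{quote}\small
Eckl and Pukhlikov showed that the Fano double hypersurfaces of index one that fail to be birationally superrigid form a set whose codimension is at least quadratic in the dimension. We give a simpler proof, with a slightly better bound. The main step is to pass a non-singular surface through a quadratic or bi-quadratic point. This reduces the local analysis at every point to the classical inequality for a pencil of curves on a non-singular surface.

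Bibliography: 17 titles.
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main result.} Let $M\geqslant 10$ and $m,l\geqslant 2$ be integers with $m+l=M+1$. Let ${\cal F}$ be the space of pairs $(g,h)$ of forms of degrees $m$ and $2l$ on the complex projective space $\PP^{M+1}$. To such a pair we attach the schemes $G=\{g=0\}$ and $W=\{g=h=0\}$ in $\PP^{M+1}$, and
$$
V=\{g=0,\ u^2=h\}\subset\PP(1^{M+2},l).
$$
Thus $\sigma\colon V\to G$ is the double cover branched over $W$. Write $H$ for the pull-back of the hyperplane class, and put
$$
\eta(M)=\frac{(M-9)(M-8)}{2}+M+2.
$$

{\bf Theorem 1.} {\it The space ${\cal F}$ has a Zariski open subset ${\cal F}_{\rm reg}$ with the following properties.

{\rm (i)} For $(g,h)\in{\cal F}_{\rm reg}$, the scheme $V$ is a factorial variety with terminal singularities, $\mathop{\rm Pic}V=\ZZ H$ and $K_V=-H$.

{\rm (ii)} $\mathop{\rm codim}({\cal F}\setminus{\cal F}_{\rm reg})\geqslant\eta(M)$.

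{\rm (iii)} For $(g,h)\in{\cal F}_{\rm reg}$, the variety $V$ is birationally superrigid.}

This contains the main theorem of \cite{EP18}, where the bound in (ii) is
$$
\xi(M)=\frac{(M-9)(M-8)}{2}+12=\eta(M)-(M-10).
$$
As usual \cite[Chapter 2]{P13}, it follows that $V$ is not rational, that it is the only Mori fibre space in its birational class, and that $\mathop{\rm Bir}V=\mathop{\rm Aut}V$.\vspace{0.3cm}

{\bf 0.2. The regularity conditions.} Let a scheme $X$ be given by equations $f_1,\dots,f_k$ in an affine space, and let $p\in X$. The vectors $\lambda\in\CC^k$ with $\sum\lambda_i\,df_i(p)=0$ form a linear space. We call its dimension $c$ the {\it corank} of $p$. For each such $\lambda\neq0$, the quadratic part of $\sum\lambda_if_i$ at $p$, restricted to $T_pX$, is called a {\it Hessian form}. After a linear change of the equations, $f_{c+1},\dots,f_k$ define a non-singular germ $A$ with $T_pA=T_pX$. In $A$ the scheme $X$ is cut out by $f_1,\dots,f_c\in\mm_p^2$, whose quadratic parts span the Hessian forms.

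One condition governs all the singularities.

(R1) For $X=G$ and for $X=W$, at a point of corank $c\geqslant1$ every Hessian form has a kernel of dimension at most $M-4c-2$.

Now take $p\in G$ and a standard chart $\{x_j\neq0\}$ containing it. In affine coordinates $z_*$ centred at $p$, expand the equations into homogeneous components:
$$
g=q_1+\dots+q_m,\qquad h=w_0+w_1+\dots+w_{2l}.
$$

(R2) The forms $q_2,\dots,q_m$ restrict to a regular sequence on $T_pG=\{q_1=0\}$.

(R3) If $p\in W$ has corank $0$ on $W$, then $q_2\not\equiv0$ on $T_pW=\{q_1=w_1=0\}$.

Suppose finally that $w_0\neq0$ and $q_1\not\equiv0$. Expand
$$
\sqrt{h/w_0}=1+\phi_1+\phi_2+\dots
$$
into homogeneous components. Restrict the $M$ forms $q_2,\dots,q_m,\phi_{l+1},\dots,\phi_{2l}$ to $T_pG\cong\CC^M$ and list them as $r_1,\dots,r_M$, with degrees $d_1\leqslant\dots\leqslant d_M$ and with $q_d$ before $\phi_d$. Note that $d_1=2$ and $d_2\geqslant3$. Put $\delta=2$ for $M\leqslant15$ and $\delta=3$ for $M\geqslant16$.

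(R4) At such a point the sequence $r_1,\dots,r_{M-\delta}$ is regular.

A pair $(g,h)$ is {\it regular} if (R1)--(R4) hold at all points in all standard charts. Let ${\cal F}_{\rm reg}$ be the complement of the closure of the set of non-regular pairs. Theorem 1 then splits into two statements.

{\bf Theorem 2.} {\it The closure of the set of non-regular pairs has codimension at least $\eta(M)$ in ${\cal F}$.}

{\bf Theorem 3.} {\it For a regular pair, $V$ has the properties stated in parts {\rm (i)} and {\rm (iii)} of Theorem 1.}\vspace{0.3cm}

{\bf 0.3. The structure of the paper.} Section 1 is devoted to Theorem 3. Let $Z$ be the self-intersection of a mobile system $\Sigma\subset|nH|$. Hypertangent divisors show that
\begin{equation}\label{main}
\mult_oZ\leqslant 2^c\cdot4n^2
\end{equation}
at every point $o\in V$ of corank $c$. We then construct a non-singular surface germ $S\subset V$ through $o$ on which the self-intersection is at most $4n^2$. The pair $(S,\frac1n\Sigma|_S)$ is therefore log canonical, and inversion of adjunction carries this back to $V$. All maximal singularities with centres of codimension at least 3 are excluded by this one argument. Section 2 contains the two dimension counts that prove Theorem 2.\vspace{0.3cm}

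{\bf 0.4. Historical remarks.} Pukhlikov \cite{P00} proved that a general double hypersurface is superrigid. Effective bounds began with \cite{EP14} and are surveyed in \cite{P22}. The only proof of the effective theorem for double hypersurfaces known to us is that of \cite{EP18}. It distinguishes six kinds of centres. Besides the usual $4n^2$-inequality, it relies on three substantial results: the $8n^2$-inequality \cite[Chapter 2]{P13}, the bound of \cite{P02} for multiplicities of cycles along subvarieties of a hypersurface, and the $4n^2$-inequality for complete intersection singularities \cite{P17}. The last of these is proved by counting multiplicities along the resolution of a valuation, using an extension of the second. These local inequalities remain the tools of later work such as \cite{P23}. The method of \cite{LZ} needs no regular sequences, but it requires the dimension to be large compared with that of the singular locus.

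We use none of these three results. Proposition 1.3 below is a variant of the theorem of \cite{P17} for quadratic equations. What we believe to be new is its proof, which extends to singular points Corti's reduction of the $4n^2$-inequality to a surface \cite{Co}. The global part uses known ideas, and we include their short proofs. Hypertangent divisors and the count for regular sequences are from \cite{P98}. The divisors obtained from $\sqrt h$ and the argument at a non-singular ramification point are from \cite{P00}; see also \cite{P04,EP18}. Shortening a regular sequence to gain codimension is also a known device, compare \cite{EvP}.

Our open set differs from the one chosen in \cite{EP18}. Condition (R4), which makes the $8n^2$-inequality unnecessary, is not imposed there. On the other hand, (R1) admits some quadratic points of rank 6 on $V$. This matters for $M=10$, where the estimate for condition (R2.3) in the arXiv version of \cite{EP18} gives codimension 12, whereas $\xi(10)=13$.

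\section{Proof of birational superrigidity}

Fix a regular pair $(g,h)$. We abbreviate ``log canonical'' to ``lc''. Apart from the theorems of Bertini, Lefschetz and Grothendieck and the basic properties of multiplicities \cite[Section 12.4]{Fu}, we use four standard facts.

(NF) {\it The Noether--Fano inequality} \cite[Chapter 2]{P13}. Let $V$ be a factorial terminal Fano variety with $\mathop{\rm Pic}V=\ZZ K_V$ that is not birationally superrigid. Then there are a mobile system $\Sigma\subset|-nK_V|$ and an exceptional divisor $E$ over $V$, of discrepancy $a(E)$, such that $\ord_ED>n\,a(E)$ for all $D\in\Sigma$. If the centre $B$ of $E$ is not contained in $\Sing V$, then $\mult_BD>n$.

(IA) {\it Adjunction and its inversion} \cite{Ka}. Let $Y\ni o$ be a normal complete intersection germ. Let $F_1,\dots,F_k$ be Cartier divisors through $o$ whose scheme-theoretic intersection $X$ is normal of codimension $k$. Let $\Delta\geqslant0$ be a ${\mathbb Q}$-Cartier divisor whose support does not contain $X$. Then $(X,\Delta|_X)$ is lc at $o$ if and only if $(Y,\sum F_i+\Delta)$ is, and in that case $(Y,\Delta)$ is lc at $o$ too. (Iterate the case $k=1$. The partial intersections are normal at $o$ because $X$ is.)

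(S) {\it The surface inequality} \cite[Theorem 3.1]{Co}. If two curves on a non-singular surface germ $S\ni o$ have intersection number at most $4n^2$ at $o$, where $n\geqslant1$, then $(S,\frac1nD)$ is lc at $o$ for a general member $D$ of their pencil.

(L) {\it Free lines} \cite[II.3.7, II.3.10--11]{Ko}. On a non-singular complex projective variety, every line through a general point is free, that is, its normal bundle ${\cal N}$ satisfies $H^1({\cal N}(-1))=0$. A general deformation of a free line misses any given closed subset of codimension at least 2.\vspace{0.3cm}

{\bf 1.1. Singularities and cycles.} For a subvariety $Y\subset V$ put $\deg Y=Y\cdot H^{\dim Y}$, so that $\deg V=2m$. Over the chart $\{x_j\neq0\}$ we use the coordinate $y=u/x_j^l$.

{\bf Proposition 1.1.} {\it {\rm (i)} For $c=1,2$, the points of corank $c$ on $V$ form a set of dimension at most $M-4c-2$, and their Hessian forms have rank at least $5c+1$.

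{\rm (ii)} $V$ is a factorial variety, $\mathop{\rm Pic}V=\ZZ H$ and $K_V=-H$.

{\rm (iii)} Every subvariety of codimension $2$ in $V$ has degree divisible by $2m$.}

{\bf Proof.} (i) Let $\Gamma$ be a non-singular locally closed subvariety of $G$ or $W$ consisting of points of corank $c$. In the notation of Subsection 0.2, the differentials of $f_1|_A,\dots,f_c|_A$ vanish along $\Gamma$. So $T_p\Gamma$ lies in the kernel of each Hessian form, and $\dim\Gamma\leqslant M-4c-2$ by (R1). The tangent spaces of $G$ or $W$ at these points have dimension at least $M-1+c$, so the ranks are at least $5c+1$.

Over $G\setminus W$ the map $\sigma$ is \'etale. Over a point of $W$, the equations $g$, $h-y^2$ of $V$ have the same differentials as $g,h$. Hence the coranks on $V$ and $W$ agree, and the Hessian forms of $V$ restrict to those of $W$. This proves (i). It also shows that $G$, $W$ and $V$ are complete intersections, non-singular outside sets of dimension at most $M-6$. In particular they are normal and irreducible, and $g,h$ are irreducible.

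(ii) By Grothendieck's theorem \cite{CL}, a complete intersection local ring that is regular in codimension 3 is factorial. This applies at the vertex of the affine cone over $V$. So the graded coordinate ring of $V$ is factorial, and the Cartier divisor $H$ generates the class group. Adjunction gives $K_V=-H$.

(iii) Cutting by a general $\PP^6\subset\PP^{M+1}$, we get non-singular varieties $V',G',W'$ of dimensions $5,5,4$, and $W'$ is an ample divisor on both $V'$ and $G'$. By the Lefschetz theorem, $H^4(V',\ZZ)$ and $H^4(G',\ZZ)=\ZZ H^2$ embed in $H^4(W',\ZZ)$ with torsion-free cokernels. For $\alpha\in H^4(V',\ZZ)$ we have $2\alpha|_{W'}=(\sigma_*\alpha)|_{W'}$, since the covering involution fixes $W'$ pointwise. Hence $\alpha\in\ZZ H^2$. Q.E.D.\vspace{0.3cm}

{\bf 1.2. The global estimate.} We need the method of hypertangent divisors in the following form.

{\bf Lemma 1.1.} {\it Let $o\in V$ and $2\leqslant e_1\leqslant\dots\leqslant e_k$. Suppose that sections $s_i\in H^0(V,(e_i-1)H)$ lie in $\mm_o^{e_i}$ and that their common zero set has codimension $k$ at $o$. Then every effective cycle $Y$ of codimension $a$ satisfies}
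$$
\mult_oY\leqslant\deg Y\cdot\prod_{i=a+1}^k\frac{e_i-1}{e_i}.
$$

{\bf Proof.} We may assume that $Y$ is irreducible and contains $o$. For $a\geqslant k$ the claim is $\mult_oY\leqslant\deg Y$. As $\sigma$ is finite, this follows by intersecting with general hyperplanes through $\sigma(o)$. For $a<k$ use descending induction. The zero set of $s_1,\dots,s_{a+1}$ has codimension $a+1$ at $o$, so some $s_i$ with $i\leqslant a+1$ does not vanish on $Y$. It cuts out on $Y$ a cycle of degree $(e_i-1)\deg Y$ and of multiplicity at least $e_i\mult_oY$. Apply the induction hypothesis to this cycle and use $e_i\leqslant e_{a+1}$. Q.E.D.

Put $N=\lceil\frac23(M+1)\rceil$, so that $N\geqslant4\delta$. The degrees in (R4) satisfy
\begin{equation}\label{deg}
M-i+d_i\geqslant N.
\end{equation}
Indeed, $M-i$ is at least the number of forms $r_j$ of degree greater than $d_i$. If $d_i\leqslant l$, that number is at least $m-d_i+l=M+1-d_i$. Otherwise it is at least $\max(m,2l)-d_i$, and $\max(m,2l)\geqslant\frac23(m+l)$.

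{\bf Proposition 1.2.} {\it Let $Y\subset V$ be irreducible of codimension $2$. Then $\mult_oY\leqslant\frac4m\deg Y$ at every point $o\in V$, and $\mult_oY\leqslant\frac2m\deg Y$ if $V$ is non-singular at $o$.}

{\bf Proof.} Put $p=\sigma(o)$. For $1\leqslant j\leqslant m-1$, the function
\begin{equation}\label{hyp}
q_1+\dots+q_j=-q_{j+1}-\dots-q_m
\end{equation}
on $V$ is a section of $jH$ lying in $\mm_o^{j+1}$. We omit $j=1$ if $q_1\equiv0$. The common zeros of these sections are given by $q_1=\dots=q_m=0$, so by (R2) Lemma 1.1 applies. For codimension 2 it bounds $\mult_o/\deg$ by $3/m$ if $q_1\not\equiv0$ and by $4/m$ if $q_1\equiv0$, which is the first claim. If $q_1\not\equiv0$, it also gives the bound $4/m$ for codimension 3. From now on let $o$ be non-singular.

Suppose that $p\in W$. The cycle $\Lambda=V\cap\{q_1=w_1=0\}$ has degree $2m$, so it is irreducible and reduced by Proposition 1.1 (iii). Its equations in $T_pW\times\CC$ have initial forms $q_2$ and $w_2-y^2$, which are coprime by (R3). Thus $\mult_o\Lambda=4=\frac2m\deg\Lambda$. If $Y\neq\Lambda$, then one of $q_1,w_1$ does not vanish on $Y$. Both lie in $\mm_o^2$, so we obtain a cycle of codimension 3, of degree $\deg Y$ and of multiplicity at least $2\mult_oY$. Hence $2\mult_oY\leqslant\frac4m\deg Y$.

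Suppose that $p\notin W$. For $l\leqslant j\leqslant2l-1$, the function
$$
y/y(o)-(1+\phi_1+\dots+\phi_j)=\phi_{j+1}+\dots
$$
is a section of $jH$. Together with (\ref{hyp}), this gives sections of $(d_i-1)H$ with initial forms $\pm r_i$ for $i\leqslant M-\delta$. By (R4), Lemma 1.1 applies to them. Since $\prod_{i=1}^M\frac{d_i-1}{d_i}=\frac1{2m}$, and $d_{M-j}\geqslant N-j$ by (\ref{deg}), we get
$$
\frac{\mult_oY}{\deg Y}\leqslant\prod_{i=3}^{M-\delta}\frac{d_i-1}{d_i}
\leqslant\frac1{2m}\cdot\frac21\cdot\frac32\cdot\frac{N}{N-\delta}\leqslant\frac2m.
$$
Q.E.D.\vspace{0.3cm}

{\bf 1.3. A non-singular surface through a singular point.} Here germs are taken in the \'etale topology. This makes the implicit function theorem available and affects neither multiplicities nor log canonicity.

Call $X\ni o$ an {\it ordinary germ of corank} $c$ if $X=\{f_1=\dots=f_c=0\}$ in a non-singular germ $A$ of dimension $4c+2$, where $f_i\in\mm_o^2$ and their quadratic parts $\kappa_i$ define a non-singular complete intersection $Q\subset\PP^{4c+1}$ of codimension $c$. Blowing up $o$ resolves $X$, and the exceptional divisor $Q$ has discrepancy $2c+1$. So $X$ is normal and terminal.

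{\bf Proposition 1.3.} {\it Let $X\ni o$ be an ordinary germ of corank $c$. Let $D_1,D_2$ be Cartier divisors through $o$ with no common component, such that $Z=D_1\cdot D_2$ satisfies $\mult_oZ\leqslant2^c\cdot4n^2$, where $n\geqslant1$. Then $(X,\frac1nD)$ is lc at $o$ for a general member $D$ of their pencil.}

The model for the proof is the cone $X=\{v_1v_2+t_1v_3+t_2v_4=0\}\subset\CC^6$ with the plane $S=\{v_*=0\}$. On $P=\{v_3=v_4=0\}$ the cone cuts out two hyperplanes crossing along $S$, so inversion of adjunction applies to $S$. On the hyperplane $\{v_1=v_2\}\subset P$ it cuts out $2S$, which accounts for the factor $2^c$.

{\bf Proof.} For $c=0$ this is (S), so let $c\geqslant1$. The symbol $\perp$ denotes the orthogonal complement with respect to all the forms $\kappa_i$ at once.

{\it Step 1: the tangent plane.} We find a two-dimensional subspace $L\subset T_oA$ with $\PP(L)\subset Q$ such that

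(a) $L^\perp$ has codimension $2c$;

(b) the $\kappa_i$ define a non-singular complete intersection of codimension $c$ in $\PP(L^\perp/L)=\PP^{2c-1}$;

(c) $L$ meets the tangent cone of $Z$ only at the origin.

The lines on $Q$ through a point $x$ are parametrized by the scheme $Q_x\subset\PP(x^\perp/x)$ defined by the $\kappa_i$. By the Jacobian criterion, (a) says that $Q_x$ is non-singular of codimension $c$ at the point $L/x$. By the normal bundle sequence
$$
0\to{\cal N}(-1)\to{\cal O}\otimes(T_oA/L)\to{\cal O}(1)^{\oplus c}\to0,
$$
it also says that the line $\PP(L)$ is free. So by (L), for general $x$ the scheme $Q_x$ is again a non-singular complete intersection of $c$ quadrics. Let $L/x$ be a general point of $Q_x$. Then (a) holds, and the same argument applied to $Q_x$ gives (b). The projectivized tangent cone of $Z$ has codimension 2 in $Q$, so (L) gives (c).

Replace the $f_i$ by general linear combinations. By Bertini's theorem, the $c$ quadrics in (b) then form a simple normal crossing divisor.

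{\it Step 2: the surface.} Let $a_0,b_0$ be a basis of $L$. In local coordinates on $A$, for vectors $a,b$ near $a_0,b_0$, write
$$
f_i(t_1a+t_2b)=t_1^2\alpha_i+2t_1t_2\beta_i+t_2^2\gamma_i.
$$
Here $\alpha_i,\beta_i,\gamma_i$ are functions of $(t,a,b)$, equal at $t=0$ to $\kappa_i(a,a)$, $\kappa_i(a,b)$, $\kappa_i(b,b)$. These $3c$ functions vanish at $(0,a_0,b_0)$. Their differentials in $(a,b)$ are independent there, because the $2c$ linear forms $\kappa_i(a_0,\cdot)$, $\kappa_i(b_0,\cdot)$ are independent by (a). So they have a common zero $(a(t),b(t))$ with $a(0)=a_0$, $b(0)=b_0$. The map $t\mapsto t_1a(t)+t_2b(t)$ parametrizes a non-singular surface $S\subset X$ with $T_oS=L$.

Choose coordinates $t_1,t_2,v_1,\dots,v_{4c}$ on $A$ in which $S$ has the ideal $I=(v_*)$. Since $f_i\in I\cap\mm_o^2=\mm_oI$, we have
$$
f_i\equiv t_1\ell_{i1}+t_2\ell_{i2}\pmod{I^2},\qquad\ell_{ij}\in I.
$$
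The linear part of $\ell_{ij}$ is $\partial\kappa_i/\partial t_j$. By (a), the equations $\ell_{ij}=0$ define a non-singular germ $P\supset S$ of dimension $2c+2$ with $T_oP=L^\perp$. By construction, {\it every $f_i|_P$ vanishes to order two along $S$.}

{\it Step 3: the intersection number.} Let $\psi_1,\psi_2$ be functions on $A$ defining $D_1,D_2$. By (b), the $\kappa_i$ have no common non-trivial zero on a general $c$-dimensional subspace of $L^\perp/L$. Choose a non-singular germ $P'$ with $S\subset P'\subset P$ for which $T_oP'/L$ is such a subspace. The $\kappa_i$ vanish on the tangent cone of $Z$, so by (c) that cone meets $T_oP'$ only at the origin. As $\dim Z+\dim P'=3c+(c+2)=\dim A$, it follows that $\mult_oZ=(Z\cdot P')_o$.

The latter number is the intersection number on $P'$ of the divisors of $f_1,\dots,f_c,\psi_1,\psi_2$. The first $c$ of them are double along $S$, so their intersection contains $S$ with multiplicity at least $2^c$. Therefore
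$$
2^c\,(D_1|_S\cdot D_2|_S)_o\leqslant\mult_oZ\leqslant2^c\cdot4n^2.
$$
Let $\psi$ be a general linear combination of $\psi_1,\psi_2$, and put $\Delta=\frac1n\{\psi=0\}$ on $A$. By (S), the pair $(S,\Delta|_S)$ is lc.

{\it Step 4: back to $X$.} Put $F_i=\{f_i=0\}\subset A$. Let $\pi\colon P^+\to P$ be the blow up of $S$, with exceptional divisor $E_S=S\times\PP^{2c-1}$. Put $F_i^+=\pi^*(F_i|_P)-2E_S$ and $\Theta=\sum F_i^++\pi^*(\Delta|_P)$. The discrepancy of $E_S$ is $2c-1$, so
$$
K_{P^+}+E_S+\Theta=\pi^*\Bigl(K_P+\bigl(\textstyle\sum F_i+\Delta\bigr)\big|_P\Bigr).
$$
On the fibre $\pi^{-1}(o)$ the $F_i^+$ cut out the quadrics of (b), which have simple normal crossings. So at any point of this fibre, $t_1,t_2$ and the equations of the $F_i^+$ through that point are part of a coordinate system on $E_S$. Thus $(E_S,\Theta|_{E_S})$ is locally the product of $(S,\Delta|_S)$ and a normal crossing pair, and hence is lc.

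By (IA) for $E_S\subset P^+$ and the displayed formula, $(P,(\sum F_i+\Delta)|_P)$ is lc. By (IA) for $P\subset A$, so is $(A,\sum F_i+\Delta)$. By (IA) for $X\subset A$, so is $(X,\Delta|_X)$. Q.E.D.\vspace{0.3cm}

{\bf 1.4. Maximal singularities.} It remains to cut $V$ down to an ordinary germ.

{\bf Lemma 1.2.} {\it Let $E$ be a divisor over $V$ whose centre $B$ has codimension at least $3$, and let $o\in B$ be a general point, of corank $c$. Then the intersection $X$ of $k=M-3c-2$ general hypersurface germs $H_1,\dots,H_k\subset V$ through $o$ is an ordinary germ of corank $c$. If $\Delta\geqslant0$ is a ${\mathbb Q}$-divisor with $\ord_E\Delta>a(E)$ whose support does not contain $X$, then $(X,\Delta|_X)$ is not lc at $o$.}

{\bf Proof.} The first claim is clear for $c=0$. For $c\geqslant1$, the differentials of the $c$ quadratic forms on $T_oV$ are dependent exactly on the union of the kernels of the Hessian forms. By Proposition 1.1 (i), this cone has codimension at least $(5c+1)-(c-1)=4c+2$. A general subspace of dimension $M+c-k=4c+2$ meets it only at the origin, so $X$ is ordinary by Bertini's theorem.

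We have $k\geqslant\dim B+1$, by assumption if $c=0$ and by Proposition 1.1 (i) otherwise. Realize $E$ on a resolution of $V$, and blow up the generic point of a component of the fibre of $E\to B$ over $o$. As $o$ is general, the resulting divisor $E'$ has $a(E')=a(E)+\dim B$. Its centre is $o$, so
$$
\ord_{E'}\Bigl(\Delta+\sum H_j\Bigr)\geqslant\ord_E\Delta+k>a(E')+1.
$$
Hence $(V,\Delta+\sum H_j)$ is not lc at $o$, and we conclude by (IA). Q.E.D.

{\bf Proof of Theorem 3.} In view of Proposition 1.1 (ii), we must show that $V$ is terminal and superrigid.

Suppose that an exceptional divisor $E$ has $a(E)\leqslant0$. Its centre lies in $\Sing V$, so Lemma 1.2 applies with $\Delta=\varepsilon D$, where $D$ is an effective divisor containing the centre and $\varepsilon>0$ is any rational number. But $X$ is terminal, so $(X,\varepsilon D|_X)$ is lc for small $\varepsilon$. This contradiction shows that $V$ is terminal.

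Suppose that $V$ is not superrigid, and take $\Sigma$, $E$, $B$ as in (NF). For general $D_1,D_2\in\Sigma$, the cycle $Z=D_1\cdot D_2$ has degree $2mn^2$. If $B$ had codimension 2, then Proposition 1.1 (iii) would give $\deg Z>n^2\deg B\geqslant2mn^2$. So we can take $o$ and $X$ as in Lemma 1.2.

By Proposition 1.2, $\mult_oZ$ is at most $4n^2$ if $c=0$ and at most $8n^2$ in any case, so (\ref{main}) holds. The section $X$ is general, so $Z|_X$ has codimension 2 in $X$ and the same multiplicity at $o$. By Proposition 1.3, $(X,\frac1nD|_X)$ is lc at $o$ for a general $D$ in the pencil of $D_1,D_2$. Since $\ord_E\frac1nD>a(E)$, this contradicts Lemma 1.2. Q.E.D.

\section{Estimates for the codimension}

Fix a point $p$ in a standard chart. We show that the pairs for which one of the conditions fails at $p$ have codimension at least
\begin{equation}\label{goal}
\eta(M)+M+1=\binom{M-8}{2}+2M+3.
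\end{equation}

{\bf 2.1. The condition (R1).} Let $k\in\{1,2\}$ be the number of equations. Their vanishing at $p$ imposes $k$ conditions, and corank $c$ imposes $c(M+1-k+c)$ conditions on their linear parts. With the linear parts fixed, the $c$ quadratic forms on the tangent space are arbitrary.

Quadratic forms with a kernel of dimension at least $j$ have codimension $\binom{j+1}2$. Here $j=M-4c-1$, and the combination that violates (R1) varies in $\PP^{c-1}$. So the codimension is at least
$$
k+c(M+1-k+c)+\binom{M-4c}{2}-(c-1).
$$
For $c=k=2$ this equals (\ref{goal}). For $c=1$ it equals $\binom{M-4}2+M+2$, which exceeds (\ref{goal}) by $3M-27$.\vspace{0.3cm}

{\bf 2.2. The conditions (R2)--(R4).} The equation $g(p)=0$ is one condition, so we need $\eta(M)+M$ more. Note that $\eta(M)+M\leqslant\binom{M-2}2$.

{\bf Lemma 2.1.} {\it Among the sequences of $k\leqslant\nu$ forms of degrees $e_1,\dots,e_k$ on $\CC^\nu$, the non-regular ones have codimension at least $\min_i\binom{\nu-i+e_i}{e_i}$.}

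{\bf Proof.} Suppose that regularity first fails at the $i$-th form, and fix the preceding ones. The $i$-th form vanishes on one of the finitely many components of their zero set. That component has dimension $\nu-i+1$, so some $\nu-i+1$ coordinates are algebraically independent on it. The forms of degree $e_i$ in these coordinates make up a space of dimension $\binom{\nu-i+e_i}{e_i}$, and no non-zero element of it vanishes on the component. Q.E.D.

For (R2), fix $q_1$. Then $\nu\geqslant M$ and $e_i=i+1\leqslant M-1$, so the lemma gives at least $\binom{M+1}2$ conditions. For (R3), fix $q_1$ and $w_1$. The vanishing of $q_2$ on $\CC^{M-1}$ imposes $\binom M2$ conditions. Both numbers suffice.

For (R4), fix $q_1$ and $w_0$. The difference $\phi_j-w_j/(2w_0)$ is a polynomial in $w_1,\dots,w_{j-1}$, so $(w_1,\dots,w_{2l})\mapsto(\phi_1,\dots,\phi_{2l})$ is a polynomial automorphism. Hence the $r_i$ are arbitrary, independent forms on $\CC^M$, and the lemma applies. The term $i=1$ is $\binom{M+1}2$. For $2\leqslant i\leqslant M-\delta$, both $d_i$ and $M-i$ are at least $\delta$, so (\ref{deg}) gives
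$$
\binom{M-i+d_i}{d_i}\geqslant\binom N\delta.
$$
If $M\geqslant16$, then $N\geqslant12$ and $\binom N3\geqslant2(N-2)^2\geqslant\frac89(M-2)^2>\binom{M-2}2$. The remaining values are checked directly:
$$
\begin{array}{c|cccccc}
M&10&11&12&13&14&15\\ \hline
N(N-1)/2&28&28&36&45&45&55\\
\eta(M)+M&23&27&32&38&45&53
\end{array}
$$

{\bf 2.3. Proof of Theorem 2.} In each of the finitely many charts, the triples $(p,g,h)$ for which a condition fails at $p$ form a constructible set. Its fibre over every $p\in\CC^{M+1}$ has codimension at least $\eta(M)+M+1$ in ${\cal F}$. So the closure of its image in ${\cal F}$ has codimension at least $\eta(M)$. This proves Theorem 2, and with it Theorem 1. Q.E.D.

\end{document}
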